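\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{{\cal R}}
\begin{document}

\begin{center}
{\large\bf Bulk quantum gravity in the creation of a de Sitter brane-world:
the complete one-loop effective action}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf ABSTRACT}
\end{center}

The one-loop partition function of Einstein gravity is calculated for the instanton that creates a $d$-dimensional de Sitter brane in an AdS bulk. The brane radius is arbitrary, and all graviton, ghost and zero modes are included. The answer reduces to one product of hypergeometric functions. With Polchinski's contour its phase is $(\mp i)^{d+2}$, as recently conjectured. For $d=4$ we obtain the divergence, the renormalized action and the corrected brane equation. The brane stays round. At large radius the bulk gravitons shift the tension and the 4d Newton constant, and they add $-1259/(360(4\pi)^2)$ to the anomaly coefficient $b'$. By themselves they do not create a de Sitter brane of critical tension anywhere in the semiclassical domain.

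\section{Introduction}

A Randall--Sundrum Universe \cite{RS} can be created from nothing. The instanton consists of two balls of Euclidean AdS$_5$ joined along a four-sphere, which becomes an inflating brane after analytic continuation \cite{GS}. The curvature of the brane is supported either by a tension above the critical value or by the conformal anomaly of brane matter \cite{HHR}.

Nojiri, Odintsov and Zerbini \cite{NOZ} asked how quantum effects in the bulk change this picture. They modelled these effects by a Casimir term with a free coefficient, suggested by the conformal scalar and meant to cover the graviton too. They concluded that this term deforms the brane, and that it can create a brane of critical tension without any brane matter. The actual calculation for bulk quantum gravity with a curved brane was left open. It is the one contribution that is present in every such model.

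Much has since been learned about bulk matter. Conformal scalars and spinors with curved branes were treated in \cite{matter}, and the determinant of a scalar of any mass with Dirichlet conditions on the instanton was found in \cite{FKNS}. The back-reaction of conformal fields was studied in \cite{back}. For gravitons, the Casimir energy is known for flat branes \cite{GPT}, and there is a general one-loop formalism \cite{Barv}. The closest work is that of Anikeeva, Dulac, Wei and Zhang \cite{ADWZ}. They found the phase $(\mp i)^{d+2}$ for a hyperbolic ball with fluctuating boundary, in an approximation that keeps the bulk gravitons on shell, and they expected it to survive in the full one-loop calculation.

In this paper we do the full calculation, which to our knowledge has not been done before. Section 2 gives the modulus and the phase of the partition function for any dimension and radius, Eq.~(\ref{main}). The calculation closes because the coupled scalar-type gravitons and the coupled scalar-type ghosts have the same transcendental factor in their determinants, and this factor never vanishes. Section 3 renormalizes the result for a four-dimensional brane and derives the brane equation (\ref{brane}), which replaces the model equation of \cite{NOZ}. Three independent checks are given there.

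\section{Gravitational Casimir effect for bulk gravitons in AdS space}

We set the AdS radius $l=1$ and keep the brane dimension $d\ge3$ general. The two balls are identified by the ${\bf Z}_2$ reflection, so the Euclidean action is twice that of one ball:
\be\label{S}
S=-\frac1{8\pi G}\int\!\sqrt g\,\big[R+d(d-1)\big]-\frac1{4\pi G}\oint\!\sqrt\gamma\,\big[K-(d-1)T\big].
\ee
The junction condition is $K_i^j=T\delta_i^j$, and the critical tension is $T=1$. For $T>1$ the instanton is
\be
ds^2=dy^2+a^2d\Omega_d^2,\qquad a=\sinh y,\qquad 0\le y\le y_0,\qquad \coth y_0=T .
\ee
We write $C=\cosh y$, $H=C/a$ and $x=\sinh^2(y_0/2)$. Note that $H'=1-H^2=-1/a^2$. In boundary conditions and in final results, all functions are taken at $y_0$, so that $a$ is the brane radius.

For a metric perturbation $h_{AB}$ with trace $h$, and a vector $\xi_A$, define
\begin{align}
J_A(h)&=\nabla^Bh_{AB}-\tfrac12\nabla_Ah, & (L\xi)_{AB}&=\nabla_A\xi_B+\nabla_B\xi_A,\nonumber\\
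\Delta_2h_{AB}&=-\nabla^2h_{AB}-2h_{AB}+2g_{AB}h, & \Delta_1\xi_A&=(-\nabla^2+d)\xi_A .
\end{align}
They obey the standard identities
\be\label{id}
2\,\delta(R_{AB}+d\,g_{AB})=(\Delta_2h+LJ(h))_{AB},\quad JL=-\Delta_1,\quad \Delta_2L=L\Delta_1,\quad J\Delta_2=\Delta_1J .
\ee
In the de Donder gauge the quadratic action is a positive multiple of $G^{-1}\langle h,\Delta_2h\rangle$, where $\langle h,h\rangle=\int(h^{AB}h_{AB}-\frac12h^2)$ is the DeWitt product. The ghost operator is $\Delta_1$. On the brane we impose
\be\label{bc}
\delta K_i^j=0,\quad h_{yi}=0,\quad J_y(h)=0;\qquad\qquad \xi_y=0,\quad (L\xi)_{yi}=0 .
\ee
The first condition is the linearized junction condition, and the induced metric is free to fluctuate. These are BRST invariant Dirichlet--Robin conditions without tangential derivatives, of the kind introduced by Moss and Silva \cite{MS}. The one-loop factor is
\be\label{Z1}
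Z_1=\frac{|\det{}'\Delta_1|}{(\det\Delta_2)^{1/2}\,{\cal V}},\qquad
{\cal V}={\rm const}\,\Big(\frac1G\int_0^{y_0}\!a^{d+2}dy\Big)^{n_K/2},\qquad n_K=\frac{d(d+1)}2 .
\ee
The prime omits the $n_K$ Killing vectors. The factor ${\cal V}$ is the volume of the isometry group in the norm $G^{-1}\int\xi^2$ that the path integral measure induces (see \cite{ADLS}).

Let us first remove the pure gauge modes. The linearized Codazzi equation is
\be\label{cod}
\delta(R_{yi}+d\,g_{yi})=D_j\delta K_i^j-D_i\delta K ,
\ee
where $D_i$ is the derivative on the sphere. If $\xi$ is an eigenfunction of $\Delta_1$, then $L\xi$ obeys (\ref{bc}), because $\xi$ is tangent to the brane and $J_y(L\xi)\propto\xi_y$. Conversely, let $h$ be an eigenfunction, or a generalized eigenfunction, of $\Delta_2$. Then $(\Delta_2h)_{yi}=0$ on the brane, and (\ref{id}), (\ref{cod}) show that $J(h)$ obeys the ghost conditions. Also $\langle h,L\xi\rangle=-2\int\xi\cdot J(h)$, so $J(h)$ is orthogonal to the Killing vectors. We show below that $\Delta_1$ has no other zero modes. Hence $h$ splits uniquely into $-L\Delta_1^{-1}J(h)$ and a part with $J=0$. If $\Delta_\perp$ is the restriction of $\Delta_2$ to $J=0$, then
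\be\label{split}
|Z_1|^{-2}={\cal V}^2\,\big|\det\Delta_\perp/\det{}'\Delta_1\big| .
\ee

We expand in the scalar, transverse vector and transverse traceless harmonics $Y$, $Y_i$, $Y_{ij}$ of degree $n$ on S$_d$. For each harmonic the radial determinant is defined by its zeta function. The sum over $n$ is then defined by analytic continuation from negative $d$, which is dimensional regularization. We use the following standard rule \cite{Voros}. Suppose $\chi(\lambda)$ is entire of order $1/2$, its zeros are the radial eigenvalues with multiplicity, and
\be\label{norm}
\ln\chi(-k^2)={\rm const}\cdot k+{\rm const}\cdot\ln k+o(1),\qquad k\to\infty .
\ee
Then the radial determinant equals $\chi(0)$.

Put $\nu=(d-1)/2$, $\mu=n+\nu$ and $q=n(n+d-1)$. The regular solution of
\be\label{rad}
\phi''+dH\phi'=(q/a^2+m^2)\phi
\ee
is $\phi=a^{-\nu}P^{-\mu}_\kappa(C)$, with $(\kappa+\frac12)^2=d^2/4+m^2$. It is entire in $m^2$. For $m^2\ge0$ it is positive, and $\phi'/\phi$ increases with $m^2$. For $m^2=k^2+O(1)$,
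\be\label{as}
N\phi\simeq k^{-\mu-1/2}e^{ky},\qquad \phi'\simeq k\phi,\qquad N\equiv\sqrt{2\pi a^d}\,.
\ee
For an eigenvalue $\lambda$, let $\phi_2$, $\phi_1$, $\phi_0$ be the solutions with $m^2=-\lambda$, $d+1-\lambda$, $2d-\lambda$ respectively. At $\lambda=0$ the first two have $\kappa=\nu$ and $\kappa=\nu+1$, and the Legendre recurrences give
\be\label{rec}
\phi_2'+dH\phi_2=\frac{n+d}{a}\phi_1,\qquad \phi_1'-H\phi_1=\frac{n-1}{a}\phi_2,\qquad \phi_2'=\frac{n}{a^{\nu+1}}P^{-\mu}_{\nu-1}(C).
\ee

The regular transverse vector and transverse traceless tensor solutions in hyperbolic space are known \cite{CH}. Each is fixed by one component, the others following from the divergence and trace conditions:
\begin{align}
\Delta_1\ (n\ge1):&\qquad \xi^i=\phi_1Y^i/a;\qquad \xi_y=\phi_1Y/a,\nonumber\\
\Delta_\perp\ (n\ge2):&\qquad h_{ij}=a^2\phi_2Y_{ij};\qquad h_{yi}=\phi_2Y_i;\qquad h_{yy}=\phi_2Y/a^2 .\label{TT}
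\end{align}
The remaining solutions, for $n\ge0$, are
\be\label{long}
\xi_A=\nabla_A(\phi_0Y),\qquad h_{AB}=(\nabla_A\nabla_B+c\,g_{AB})(\phi_0Y),\qquad c=-\frac{\lambda}{d-1},
\ee
where $c$ is fixed by $J=0$. Their divergence and trace are $(2d-\lambda)\phi_0Y$ and $2d(1+c)\phi_0Y$. At $\lambda=2d$ and $c=-1$ respectively, they therefore reduce to multiples of (\ref{TT}) or vanish. Subtracting that multiple and dividing by $2d-\lambda$ or $1+c$ gives a basis valid for every $\lambda$. The boundary determinants must be divided by the same factors. Below, $\chi_1$ and $\chi_\perp$ refer to $\Delta_1$ and $\Delta_\perp$, and both are normalized to (\ref{norm}) by means of (\ref{as}).

In the tensor sector there is no ghost, and the junction condition is $\phi_2'=0$. In the vector sector the ghost condition is $(\phi_1/a)'=0$. For the vector graviton, $h_{yi}=0$ already implies $\delta K_i^j=0$: the left side of (\ref{cod}) is $\lambda h_{yi}/2$, and $D_{(i}Y_{j)}$ has nonzero divergence for $n\ge2$. Thus
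\be\label{TV}
\chi_\perp^T=N\phi_2',\qquad \chi_\perp^V=N\phi_2,\qquad \chi_1^V=N(\phi_1'-H\phi_1).
\ee
For $n=1$ only the ghost is present. The function $f=\phi_1/a$ obeys $(a^{d+2}f')'=-\lambda a^{d+2}f$, and at $\lambda=0$ it is a constant, the Killing vector. The primed determinant is $-\partial_\lambda\chi_1^V(0)=Nfa^{-d-1}\int_0^{y_0}a^{d+2}dy$.

Now consider the scalar sector. For the ghost, write $\xi_y=\alpha Y$ and $\xi_i=a^2\beta D_iY$. The conditions are $\alpha=\beta'=0$. The two solutions have
\[
(\alpha,\beta)=\Big(\phi_0',\ \frac{\phi_0}{a^2}\Big),\qquad (\alpha,\beta)=\Big(\frac{\phi_1}a,\ \frac{\phi_1'+(d-1)H\phi_1}{qa}\Big).
\]
Eliminating $\phi_1''$ with (\ref{rad}), one finds for $n\ge1$
\be\label{ghS}
\chi_1^S=\frac{N^2}{2d-\lambda}\Big[\Big(2-\lambda-\frac{2(d-1)}{a^2}\Big)\phi_0'\phi_1-2H\phi_0'\phi_1'+\frac{2qH}{a^2}\phi_0\phi_1\Big].
\ee
For the graviton, write $h_{yy}=AY$ and $h_{yi}=BD_iY$, and let the trace be $hY$. The equation $J_y=0$ and the variation of $K$ read
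\be\label{BE}
\frac{qB}{a^2}=A'+(d+1)HA-Hh-\frac{h'}2,\qquad 2\delta K=\Big(E+\frac{qB}{a^2}\Big)Y,
\ee
where $E\equiv H(A-h)+h'/2$. By (\ref{cod}), the conditions (\ref{bc}) reduce to $B=E=0$ for $n\ge2$, to $B=0$ for $n=1$, and to $E=0$ for $n=0$. The solution (\ref{TT}) has $qB=\phi_2'+(d-1)H\phi_2$ and $E=H\phi_2/a^2$. The solution (\ref{long}) has
\be
B_0=\phi_0'-H\phi_0,\qquad E_0=d\,cB_0+(qH\phi_0-d\phi_0')/a^2 .
\ee
Therefore
\be\label{grS}
\chi_\perp^S=\frac{N^2}{d(1+c)}\Big[\big(\phi_2'+(d-1)H\phi_2\big)E_0-\frac{qH}{a^2}\phi_2B_0\Big]\qquad(n\ge2).
\ee
The remaining cases are
\be\label{low}
\chi_\perp^S\big|_{n=1}=\frac{NB_0}{d-1-\lambda},\qquad \chi_\perp^S\big|_{n=0}=\frac{NE_0}{d(1+c)},\qquad \chi_1^S\big|_{n=0}=\frac{N\phi_0'}{2d-\lambda}.
\ee

We now set $\lambda=0$ in (\ref{ghS}) and (\ref{grS}), and use (\ref{rec}) and $q-d=(n-1)(n+d)$. The same function appears in both:
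\be\label{key}
\chi_1^S(0)=-\frac{N^2W}{d\,a^2},\qquad \chi_\perp^S(0)=-\frac{(n+d)N^2W}{d\,a^3},
\ee
\be
W=U\phi_0'-qH\phi_1\phi_0,\qquad U=d\phi_1+(n-1)C\phi_2 .
\ee

Let us prove that $W<0$ for $n\ge2$ and all $y>0$. From (\ref{rec}) one has $U'=qH\phi_1-(d-1)(n-1)a\phi_2$ and $(H\phi_1)'=\phi_1+(n-1)C\phi_2/a^2$. With (\ref{rad}) this gives
\be\label{Wp}
a^{-d}(a^dW)'=\big[2dU-(d+1)q\phi_1\big]\phi_0-(d-1)(U-d\phi_1)\phi_0'/H .
\ee
Put $v=U/\phi_1$. As $y\to0$ one has $v\to q/n$, and both terms on the right are negative. So $W<0$ near $y=0$. At a zero of $W$, Eq.~(\ref{Wp}) becomes
\[
W'=\frac{d\,\phi_0\phi_1}{v}\big[2v^2-2qv+(d-1)q\big].
\]
Since $\phi_2$ and $\phi_2'$ are positive, (\ref{rec}) gives $d<v<d-1+Q$, where $Q=q/d>2$. The bracket is convex in $v$. At the two ends of this interval it equals $2d^2-(d+1)q$ and $-(d-1)[d(Q-2)+2(Q-1)^2]$, and both values are negative. Thus $W'<0$ at every zero, which is impossible at the first one. Hence $W$ has no zeros.

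For $n=1$ one has $W=d\phi_1B_0$. Here $B_0>0$ for all $\lambda\le0$, because $\phi=a$ solves (\ref{rad}) with $m^2=d+1<2d-\lambda$. It follows that, for every radius, $\Delta_2$ has no zero modes and $\Delta_1$ has only the Killing vectors. The function $\phi_0$ cancels from all the ratios $\det\Delta_\perp/\det'\Delta_1$:
\be\label{table}
\begin{array}{l|c|c}
\text{sector}&\text{multiplicity}&\text{ratio}\\ \hline
\text{tensor},\ n\ge2&D_n^T&n\sqrt{2\pi/a}\;P^{-\mu}_{\nu-1}(C)\\
\text{vector},\ n\ge2&D_n^V&a/(n-1)\\
\text{scalar},\ n\ge2&D_n^S&(n+d)/a\\
\text{vector},\ n=1&n_K&{\rm const}\cdot a^{1+d/2}\big/\int_0^{y_0}a^{d+2}dy\\
\text{scalar},\ n=1&d+1&-{\rm const}\cdot a^{1-d/2}\\
\text{scalar},\ n=0&1&-2d/a^2
\end{array}
\ee
The two constants are positive and depend only on $d$. The integral cancels against ${\cal V}^2$ in (\ref{split}).

The multiplicities are the coefficients of $t^n$ in the following functions \cite{ADLS}:
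\begin{align}
{\cal G}_S&=\frac{1+t}{(1-t)^d},\qquad {\cal G}_V=\Big[d-1-\frac{(1-t)^2}{t}\Big]{\cal G}_S,\nonumber\\
{\cal G}_T&=(d+1)\Big[\frac{d-2}2-\frac{(1-t)^2}{t}\Big]{\cal G}_S .\label{gen}
\end{align}
Their terms with $n<2$ are $1+(d+1)t$, $-t^{-1}+n_Kt$ and $-(d+1)t^{-1}-n_K$ respectively. For $d<-1$ the functions (\ref{gen}) and their first derivatives vanish at $t=1$. The regularized sums over $n\ge2$ are therefore
\begin{align}
\sum D_n^S&=-(d+2),& \sum D_n^V&=1-n_K,\nonumber\\
\sum D_n^T&=n_K+d+1,& \sum\mu D_n^T&=\tfrac14(d+1)(d+3)(d-2).\label{sums}
\end{align}
With these sums, the explicit powers of $a$ in (\ref{table}) combine to $a^{(d+1)(d^2-3d+6)/4}$. The Legendre function is
\be\label{Fn}
P^{-\mu}_{\nu-1}(C)=\Big[\frac{a}{2(1+x)}\Big]^\mu\frac{F_n}{\Gamma(\mu+1)},\qquad
F_n={}_2F_1\Big(\frac{3-d}2,\frac{d-1}2;n+\frac{d+1}2;-x\Big).
\ee
Its prefactor raises the total power of $a$ to $n_K(d-1)$. This fixes $|Z_1|$.

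It remains to find the phase. We use Polchinski's prescription \cite{Pol}. The ghost determinant enters by its modulus, as in (\ref{Z1}). All directions of negative action are rotated in the same sense, and the ultralocal Gaussian integral is taken to be positive. The phase is then $(\mp i)^{n_-}$. Here $n_-$ is the net number of directions in which $\langle h,(\Delta_2+M^2)h\rangle$ turns from negative to positive as $M^2$ decreases from $+\infty$ to $0$. Such a change occurs only at a real eigenvalue $\lambda=-M^2$, and an eigenfunction with $\langle h,h\rangle<0$ contributes $+1$. Since $\Delta_2$ never has a zero mode, this spectral flow is independent of $y_0$ in each harmonic sector.

Consider first the pure gauge modes. The operator $\Delta_1$ is self-adjoint, and it is positive on vectors that vanish at the brane. For each harmonic, (\ref{bc}) leaves at most one boundary value free. So there is at most one negative eigenvalue, and it exists exactly when $\chi_1(0)<0$. By (\ref{TV}), (\ref{low}) and (\ref{key}), this happens only for the $d+1$ scalar harmonics with $n=1$. These modes have $\langle L\xi,L\xi\rangle=2\lambda\int\xi^2<0$, and they contribute $d+1$.

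Next consider $\Delta_\perp$. In the tensor sector, the vector sector and the scalar sector with $n=1$, the function $\chi_\perp$ is positive for $\lambda\le0$. In the scalar sectors with $n\ge2$ we deform to $y_0\to0$, which after rescaling is the flat unit ball. There $\phi_0=\phi_2=\phi\propto y^{-\nu}I_\mu(ky)$ with $k^2=-\lambda$, and $1+c$ is replaced by $c=k^2/(d-1)$. The function $\omega=y\phi'/\phi$ increases from $n$ and obeys $y\omega'+\omega(\omega+d-1)=q+k^2y^2$. At $y=1$, Eq.~(\ref{grS}) gives
\[
\frac{\chi_\perp^S}{N^2\phi^2}=(\omega-1)(\omega+d-1)-(d-1)\frac{\omega(\omega+d-1)-q}{k^2}\ \ge\ (d+1)-(d-1)>0 .
\]
The bound holds also as $k\to0$. By (\ref{key}), no zero mode appears in the flat limit, so these sectors contribute nothing.

For $n=0$ the eigenvalue condition is $c\,a^2(1-H\phi_0/\phi_0')=1$. The left side vanishes at $c=0$, tends to infinity with $c$, and increases wherever it is positive. Hence there is exactly one root with $\lambda<0$, and at this root $\phi_0'>H\phi_0$. Integrating by parts with $J=0$ and $E=0$, one finds
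\[
\langle h,h\rangle=-d(1+c)\Big[\oint\phi_0'\big(\phi_0'/H-\phi_0\big)+c(d-1)\int\phi_0^2\Big]<0 .
\]
This mode contributes $1$, and so $n_-=d+2$.

Thus the one-loop factor of bulk quantum gravity, for any brane radius, is
\be\label{main}
\boxed{\,Z_1=(\mp i)^{d+2}\,{\cal N}_d\,\Big(\frac G{a^{d-1}}\Big)^{\frac{d(d+1)}4}(1+x)^{\frac{(d+1)(d+3)(d-2)}8}\prod_{n\ge2}F_n^{-D_n^T/2}\,}
\ee
with $F_n$ given by (\ref{Fn}). The positive constant ${\cal N}_d$ depends neither on $G$ nor on the radius. Up to a factor that is regular in $d$,
\be\label{Nd}
{\cal N}_d^{-2}=\prod_{n\ge2}\Big[\frac{n\sqrt{2\pi}}{\Gamma(\mu+1)}\Big]^{D_n^T}(n-1)^{-D_n^V}(n+d)^{D_n^S}.
\ee
The phase in (\ref{main}) is the one conjectured in \cite{ADWZ}.

\section{Quantum creation of the de Sitter brane with bulk gravitons}

We now let $d\to4$. Then $Z_1=-e^{-\Gamma_1}$ with real $\Gamma_1$, and
\[
\mu=n+\tfrac32,\qquad D_n^T=D(\mu)\equiv\tfrac53\mu\big(\mu^2-\tfrac{25}4\big).
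\]
Both products, (\ref{main}) and (\ref{Nd}), give poles in $\Gamma_1$ at $d=4$.

For the first product, put $p=\nu(\nu-1)$, $X=x(1+x)=a^2/4$ and $\psi=\partial_x\ln F_n$. The hypergeometric equation becomes $\mu\psi=p-\partial_x(X\psi)-X\psi^2$. Iterating it gives $\ln F_n\sim\sum_kf_k\mu^{-k}$, with
\begin{align}
f_1&=px,& f_3&=pX(1+2x)-p^2\big(\tfrac12x^2+\tfrac13x^3\big),\nonumber\\
f_2&=-pX,& f_4&=-pX-2p(3-p)X^2 .\label{fk}
\end{align}
For general $d$, the multiplicity $D_n^T$ is $\mu^{d-1}$ times a series in $\mu^{-2}$. Only $f_2$ and $f_4$ therefore multiply the divergent sum $\sum\mu^{d-5}\simeq1/(4-d)$. With $p=3/4$, its coefficient is
\be\label{res}
\tfrac53\big(f_4-\tfrac{25}4f_2\big)=\tfrac{105}{64}a^2-\tfrac{45}{128}a^4 .
\ee

For the second product, use $\ln(\sqrt{2\pi}/\Gamma(\mu+1))=-\zeta_H'(0,\mu+1)$, where $\zeta_H$ is the Hurwitz function, and write each logarithm as a proper time integral. With $t=e^{-\tau}$, the singular part of $\ln{\cal N}_d^{-2}$ comes from the lower limit of
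\be\label{pt}
-\int_0\frac{d\tau}\tau\Big[\Big(1+\frac{t^{\nu+1}}{1-t}\Big){\cal G}_T-\frac{{\cal G}_V}t+t^d{\cal G}_S\Big].
\ee
The residue is fixed by the $\tau^0$ term of the bracket at $d=4$. With $z=1/(4\sinh^2\frac\tau2)$, the even part of that bracket is
\[
2z\cosh\tfrac\tau2\,\Big[5(z-1)\big(\cosh\tfrac{3\tau}2-\tfrac12\big)-(2z-1)\cosh\tfrac{5\tau}2\Big].
\]
Here $2z\cosh\frac\tau2=\frac2{\tau^2}+\frac1{12}+\dots$ and $2z^2\cosh\frac\tau2=\frac2{\tau^4}-\frac1{12\tau^2}-\frac{17}{2880}+\dots$. The $\tau^0$ term is thus $-\frac{11327}{1152}+\frac{16}{45}=-\frac{54587}{5760}$. Adding (\ref{res}), one obtains
\be\label{div}
\Gamma_1^{\rm div}=\frac{r(a)}{2(4-d)},\qquad r(a)=\frac{54587}{5760}+\frac{105}{64}a^2-\frac{45}{128}a^4 .
\ee

This can be checked independently. The function $-r/2$ is the constant term in the heat trace of $\Delta_2$ minus twice that of $\Delta_1$. It is local, so it continues to a positive cosmological constant, where $a^2=-1$ describes a tensionless brane on the equator of S$_5$. There $-r$ must equal the corresponding heat coefficient on S$_5$ with the reflection inserted.

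On S$_5$, label the level by $j-2$. The transverse traceless tensors have eigenvalue $j^2-4$, and the trace of the reflection on them is $j(j^2-9)/2$. For the transverse vectors these numbers are $j^2-9$ and $j(j^2-4)/3$. The two zeta functions, summed over $j\ge4$, take the values $\frac{571}{240}$ and $-\frac{1129}{360}$ at the origin. The Killing vectors contribute $-10$, and the two unpaired scalar levels contribute $1-4$. The total is $\frac{571}{240}+\frac{1129}{360}-13=-\frac{5389}{720}$. Eq.~(\ref{div}) at $a^2=-1$ gives exactly $r=\frac{5389}{720}$.

A second check comes from $d=3$, where $F_n=1$. The $\tau^0$ term of the bracket in (\ref{pt}) is then $-\frac{571}{45}$. So the divergence is one half of the known divergence of Einstein gravity on S$_4$ \cite{CD}, as it must be for a hemisphere.

The pole (\ref{div}) is removed by the counterterm $-a^{d-4}r(a)/(2(4-d))$. This is a sum of tension, Einstein and curvature-squared terms on the brane. The renormalized action is
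\be\label{ren}
\Gamma_1=5\ln\frac{a^3}G-\frac{35}4\ln(1+x)+\frac12\Sigma+\frac12r(a)\ln a+e_0+e_2a^2+e_4a^4,
\ee
\be\label{Sig}
\Sigma={\rm FP}\sum_{\mu=\frac72,\frac92,\dots}D(\mu)\,\ln{}_2F_1\big(-\tfrac12,\tfrac32;\mu+1;-x\big).
\ee
The symbol FP means that one inserts $\mu^{-s}$ and takes the finite part at $s=0$. Subtracting the four terms (\ref{fk}) turns (\ref{Sig}) into a convergent series plus Hurwitz zeta values, so $\Sigma$ is smooth for $x\ge0$. The constants $e_0$, $e_2$, $e_4$ are the renormalized brane couplings. They absorb the renormalization scale and the finite part of $\ln{\cal N}_d$. They also absorb the difference between FP and continuation in $d$, which is the $d$-derivative of the coefficient (\ref{res}), again a combination of $a^2$ and $a^4$.

For creation near the critical tension, the behaviour at large $a$ is decisive. If the terms $a^4\ln a$ and $a^2\ln a$ in (\ref{ren}) survived, they would overcome the classical action at large enough radius, however small $G$ is. We now show that they cancel. Euler's integral gives
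\be
F_n=\frac1{{\rm B}(\frac32,\mu-\frac12)}\int_0^\infty d\tau\,e^{-\mu\tau}\big[\sinh\tau+C(\cosh\tau-1)\big]^{1/2},
\ee
where B is the beta function. Put $\tau=w/\mu$, $u=\mu/C$ and $\theta=2u/(2u+w)$. The expression in brackets equals
\[
\tau\Big(1+\frac w{2u}\Big)\Big[\theta\,\frac{\sinh\tau}\tau+(1-\theta)\frac{2(\cosh\tau-1)}{\tau^2}\Big].
\]
The square root of the last factor is even in $\tau$ and is at least $1$. Its Taylor coefficients are polynomials in $\theta$. Its remainder after order $\tau^4$ is bounded by ${\rm const}\cdot\tau^6e^{\tau/2}$ for $0\le\theta\le1$, and $\tau\le2w/7$. We average it with the weight $e^{-w}w^{1/2}(1+w/2u)^{1/2}$. Once normalized, this weight is bounded by ${\rm const}\cdot e^{-w}(1+w)$ for all $u$. Hence
\be\label{unif}
\ln F_n=\eta(\mu)+L_0(u)+\frac{L_1(u)}{\mu^2}+\frac{L_2(u)}{\mu^4}+O(\mu^{-6})
\ee
uniformly in $u>0$. Here $\eta=-\ln[\mu^{3/2}{\rm B}(\frac32,\mu-\frac12)]$ does not depend on $C$, and $e^{L_0}$ is the integral of the weight.

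Each $L_j$ has an expansion $\sum_k\ell_ku^{-k}$ at large $u$. At small $u$ it has the form $b\ln u+\ell_*+O(u)$, with $b=-\frac12$ for $L_0$ and $b=0$ otherwise. These expansions may be differentiated with $u\partial_u$. For such a function $L$, the Mellin transform method \cite{FGD} gives, as $C\to\infty$,
\begin{align}
{\rm FP}\sum\mu^mL(\mu/C)&=C^{m+1}({\rm const}-\ell_{m+1}\ln C)-b\,\zeta_H(-m,\tfrac72)\ln C+{\rm const}+o(1),\nonumber\\
{\rm FP}\sum\mu^{-1}L(\mu/C)&=(\ell_*-\ell_0)\ln C+{\rm const}+o(1).\label{mel}
\end{align}
The first line holds for $m=1,3$, and the second for $b=0$. The other terms of $D\ln F_n$ that depend on $C$ are $O(\mu^{-3})$ uniformly. Their sum tends to a constant by dominated convergence.

There are three kinds of logarithm in (\ref{mel}). The terms with $\ell_k$ give minus the coefficient of $1/\mu$ in $D(\ln F_n-\eta)$ at fixed $C$. The terms with $\ell_*$ give the coefficient of $1/\mu$ in the limit of $D(\ln F_n-\eta+\frac12\ln u)$ as $C\to\infty$. The function $\eta$ cancels between the two. The first kind then gives $r(0)-r(a)$, by (\ref{res}). For the second kind,
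\[
\ln F_n+\tfrac12\ln u\ \to\ {\rm const}+\ln\frac{\mu^{1/2}\Gamma(\mu+1)}{\Gamma(\mu+\frac32)} .
\]
The even terms in the expansion of this limit are $\frac1{8\mu^2}+\frac1{64\mu^4}+\dots$, so it contributes $\frac53(\frac1{64}-\frac{25}{32})=-\frac{245}{192}$. Finally, the terms with $b$ give $\frac56[\zeta_H(-3,\frac72)-\frac{25}4\zeta_H(-1,\frac72)]=\frac{8383}{1152}$.

Since $C^2=1+a^2$, the term $-r(a)\ln C$ cancels $r(a)\ln a$ in $2\Gamma_1$, up to a polynomial in $a^2$ and terms that vanish at large $a$. The remaining coefficient of $\ln a$ in $2\Gamma_1$ is
\[
30-\frac{35}2+\frac{54587}{5760}-\frac{245}{192}+\frac{8383}{1152}=\frac{1259}{45}.
\]
We conclude that
\be\label{large}
\Gamma_1=\hat e_4a^4+\hat e_2a^2+\frac{1259}{90}\ln a-5\ln G+\hat e_0+o(1),
\ee
where $\hat e_j-e_j$ are pure numbers. The bound in (\ref{unif}) also holds after applying $u\partial_u$, because $u\partial_u\theta=\theta(1-\theta)$. So (\ref{large}) may be differentiated with respect to $\ln a$.

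The number in (\ref{large}) provides a third check. Holographically, a large brane carries 4d Einstein gravity coupled to the CFT dual to the bulk. Einstein gravity on S$_4$ contributes $5\ln(a^2/G)+\frac{571}{45}\ln a$ \cite{CD,ADLS}. A graviton in the whole of AdS$_5$ contributes $-\frac{87}{10}\ln a$, which is minus one half of the Weyl gravity value \cite{GKPST}. Neither number was used above, and indeed
\be
10+\frac{571}{45}-\frac{87}{10}=\frac{1259}{90}.
\ee
Like the AdS$_5$ number, this coefficient refers to $G$ and $l$ as defined in dimensional regularization. A finite shift of $l^3/G$ would move part of it into the classical action.

We can now write the brane equation. The classical action is $S_0=-\pi(aC-y_0)/G$. Conformal matter on the brane adds $-64\pi^2b'\ln a$, where $b'$ is the Euler anomaly coefficient. As in \cite{NOZ}, one scalar has $b'=-1/(360(4\pi)^2)$. To one loop the instanton contributes $-e^{-\Gamma}$, with
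\be
\Gamma=S_0+\Gamma_q,\qquad \Gamma_q=\Gamma_1-64\pi^2b'\ln a .
\ee
In (\ref{S}) the tension multiplies the brane volume. So the mean volume $\frac{8\pi^2}3\cR^4$ defines a gauge invariant radius $\cR$:
\be
\cR^4=\frac G{2\pi}\frac{d\Gamma}{dT}=a^4-\frac G{2\pi}a^2C\,\frac{d\Gamma_q}{da}.
\ee
Solving for $T$ to first order in $G$, one obtains
\be\label{brane}
\boxed{\,\frac{\cR^4}{\pi G}\Big(\sqrt{1+\frac1{\cR^2}}-T\Big)+8b'-\frac{\cR}{8\pi^2}\frac{d\Gamma_1(\cR)}{d\cR}=0\,}
\ee
with $\Gamma_1$ given by (\ref{ren}). At $T=1$ the first two terms form the known equation of \cite{HHR}. The last term is the graviton Casimir force.

This force does not deform the brane. The first-order correction to the metric solves a linear problem for $\Delta_2$ with an SO(5) invariant source. Since $\Delta_2$ has no zero modes, the solution is unique and hence invariant. The deformation found in \cite{NOZ} arises because the model Casimir density used there depends on the polar angle of S$_4$.

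The coefficient $\hat e_4$ only shifts $T$. We choose $e_4$ so that $\hat e_4=0$, which means that $T=1$ is the physical tension of a flat brane. At large radius, (\ref{brane}) then becomes
\be\label{braneL}
\frac{\cR^4}{\pi G}\Big(\sqrt{1+\frac1{\cR^2}}-T\Big)-\frac{\hat e_2}{4\pi^2}\cR^2+8\Big(b'-\frac{1259}{360(4\pi)^2}\Big)+o(1)=0 .
\ee
The term with $\hat e_2$ corrects the 4d Newton constant. Apart from it, the bulk gravitons act like $1259$ conformal scalars on the brane.

Finally, (\ref{ren}) at small radius and (\ref{large}) at large radius give $|\cR\,d\Gamma_q/d\cR|\le K_0(1+\cR^2)$ for all $\cR>0$. The constant $K_0$ depends only on $b'$ and $e_2$. On the other hand, $\sqrt{1+\cR^{-2}}-1\ge1/(2\cR\sqrt{1+\cR^2})$. Eq.~(\ref{brane}) therefore takes the form
\be\label{nogo}
T-1=\Big(\sqrt{1+\cR^{-2}}-1\Big)(1+\epsilon),\qquad |\epsilon|\le\frac{K_0}{4\pi}\,G\,(1+\cR^{-2})^{3/2}.
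\ee
The combination $G(l^{-2}+\cR^{-2})^{3/2}$ is the loop expansion parameter. Wherever it is small, every solution has $T>1$. Conversely, for each $T>1$ with $GT^3$ small, continuity gives a solution close to the classical radius. Thus bulk gravitons preserve the creation of supercritical de Sitter branes, uniformly as $T\to1$. They do not produce a de Sitter brane at critical tension.

\section{Discussion}

We have calculated the gravitational Casimir effect for the brane-world instanton, which was modelled in \cite{NOZ} by a term with a free coefficient. The result (\ref{main}) holds at every radius. For a four-dimensional brane its only free parameters are the three local couplings in (\ref{ren}). The two effects suggested by the model, deformation of the sphere and creation at critical tension by bulk fluctuations alone, are both absent for gravitons in the semiclassical domain. What remains at large radius is the anomaly-like term in (\ref{braneL}). For $d=4$ the phase is $-1$, the same as for Einstein gravity on S$_4$.

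The calculation has definite limits. It is a one-loop result for the ${\bf Z}_2$ orbifold, and the phase relies on the contour prescription of \cite{Pol}. Brane matter was counted at the same loop order as the gravitons. Eq.~(\ref{nogo}) therefore does not exclude the anomaly driven solution of \cite{HHR}, for which $G|b'|$ is not small. In that regime the matter changes the junction condition for the fluctuations, and the determinants must be recomputed.

Two other extensions are open. One is the hyperbolic brane, where the harmonic spectrum is continuous. The other is the two-brane instanton, where the radion is physical. The recurrences behind the cancellation (\ref{key}) hold for both solutions of Legendre's equation, so the present method may apply to these cases as well.

\end{document}
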